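\documentclass[11pt]{amsart}
\usepackage[textwidth=16cm,textheight=23cm,marginratio=1:1]{geometry}
\usepackage{amsmath,amssymb,amsthm,booktabs}
\usepackage[T1]{fontenc}
\usepackage[colorlinks=true]{hyperref}

\newcommand{\A}{\mathbb A}
\newcommand{\PP}{\mathbb P}
\newcommand{\kk}{\Bbbk}
\newcommand{\eps}{\varepsilon}
\newcommand{\m}{\mathfrak m}
\newcommand{\X}{\mathcal X}
\newcommand{\Alg}{\mathcal A}
\newcommand{\OO}{\mathcal O}
\newcommand{\ZZ}{\mathcal Z}
\DeclareMathOperator{\Hilb}{Hilb}
\DeclareMathOperator{\Apolar}{Apolar}
\DeclareMathOperator{\Ann}{Ann}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\GL}{GL}
\newcommand{\HG}[2]{\Hilb^{Gor}_{#1}(\A^{#2})}

\newtheorem{lem}{Lemma}[section]
\newtheorem{thm}[lem]{Theorem}
\newtheorem{prop}[lem]{Proposition}
\newtheorem{cor}[lem]{Corollary}
\newtheorem{defi}[lem]{Definition}
\newtheorem{setting}[lem]{Setting}
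\newtheorem{remark}[lem]{Remark}
\newtheorem*{thmi}{Theorem}
\numberwithin{equation}{section}

\title{Non-reducedness of the Gorenstein locus in degree seventeen}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We show that in characteristic zero the Gorenstein locus of the Hilbert scheme of $d$ points on $\A^n$ is non-reduced whenever $d\geq 17$ and $n\geq 8$. The smallest degree known before was $26$, on $\A^{12}$. Every Gorenstein algebra with Hilbert function $(1,8,7,1)$ gives a non-reduced point. The nilpotents come from cubic relations between the quadrics through $16$ self-associated points, and we detect them using canonical curves of genus $10$. It follows that the $r$-th cactus scheme of a high Veronese embedding of $\PP^n$ is non-reduced for $r\geq 17$ and $n\geq 8$.
\end{abstract}

\maketitle

\section{Introduction}

Let $\HG{d}{n}$ be the open subscheme of the Hilbert scheme $\Hilb_d(\A^n)$ whose points are the Gorenstein subschemes of degree $d$. We work over an algebraically closed field of characteristic zero. For $n\leq 3$ this scheme is smooth and irreducible, see \cite{KMR,CJN}. Casnati, Jelisiejew and Notari \cite{CJN} proved that it is irreducible for $d\leq 13$ and every $n$. A second component, formed by algebras with Hilbert function $(1,6,6,1)$, appears in degree $14$, see \cite[Lemma 6.21]{IK}. In contrast, the algebras with Hilbert function $(1,7,7,1)$ are smoothable \cite{BCR}.

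Much less is known about the scheme structure in small degree. Oszer \cite[Theorem 1.1]{Os} proved that $\HG{2n+2}{n}$ is non-reduced for $n=12$ and for $n\geq 14$. His smallest example has degree $26$. We lower both the degree and the dimension.

\begin{thm}[Corollary~\ref{cor-main}]\label{intro-main}
The scheme $\HG{d}{n}$ is non-reduced for all $d\geq 17$ and $n\geq 8$. In particular, $\HG{2n+2}{n}$ is non-reduced for every $n\geq 8$.
\end{thm}

The non-reduced points are easy to describe, and no genericity is required of them.

\begin{thm}[Theorem~\ref{thm-1871}]\label{intro-1871}
Every local Gorenstein algebra with Hilbert function $(1,8,7,1)$ gives a non-reduced point of $\Hilb_{17}(\A^8)$. These algebras are smoothable, and a general one lies on no irreducible component other than the smoothable one.
\end{thm}

Thus the Gorenstein locus has an embedded component which generically meets only the smoothable component. An example of such a point is the apolar algebra of $X_1^3+\dots+X_7^3+Y^2$. Further non-reduced points are listed in Corollary~\ref{cor-more}. They include the apolar algebra of the Fermat cubic in $n\geq 8$ variables, which has Hilbert function $(1,n,n,1)$, like the examples of \cite{Os}.

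We do not prove that $17$ is the least possible degree. In particular, we do not decide whether $\HG{2n+2}{n}$ is reduced for $4\leq n\leq 7$.

\subsection{Consequences for cactus schemes}
The $r$-th cactus variety of a projective variety is the closure of the union of the linear spans of its subschemes of degree at most $r$. For a Veronese variety $\nu_k(\PP^n)$ with $k\geq 2r$, it is the zero set of catalecticant minors \cite{BB}. Buczy\'nski and Keneshlou \cite{BK} gave it a scheme structure $\mathfrak K_r(\nu_k(\PP^n))$ and related its singularities to those of the Gorenstein locus. As in \cite{Os}, their result transfers non-reducedness.

\begin{cor}[Corollary~\ref{cor-cactus}]
Let $n\geq 8$, $r\geq 17$ and $k\geq 2r$. Then $\mathfrak K_r(\nu_k(\PP^n))$ is non-reduced, and for $r\leq i\leq k-r$ the ideal of $(r+1)$-minors of the $(i,k-i)$-th catalecticant matrix is not radical.
\end{cor}

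\subsection{Sources of nilpotents}
Jelisiejew \cite{Je} first proved that Hilbert schemes of points can be non-reduced, and Szachniewicz \cite{Sz} did so for $13$ points on $\A^6$. These proofs and the one in \cite{Os} use the Bia{\l}ynicki-Birula decomposition. In \cite{Sz,Os} one finds a graded algebra whose negative deformations are parametrised, up to a smooth factor, by a finite non-reduced scheme. Oszer obtains such an algebra as the connected sum of two non-smoothable Gorenstein algebras. Each summand has degree at least $14$, which explains the degree $26$.

Our algebras are also connected sums. The summands are an algebra with Hilbert function $(1,7,7,1)$ and $\kk[y]/(y^3)$. Both are smoothable, so the space of negative deformations is not finite and a different argument is needed. We show that this space has too few equations of low weight to be reduced.

\subsection{Outline of the argument}
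Let $G$ be a general cubic in seven variables, and let $I_2$ be the $21$-dimensional space of quadrics apolar to $G$. In Section~\ref{sec-framed} we construct a cone $\X_G$ of deformations of $\Apolar(G+Y^2/2)$, together with a morphism
\[ Q\colon \X_G\to I_2^*. \]
The equations of $\X_G$ show that the cubic forms on $I_2^*$ which pull back to zero form a space of dimension at most $609$.

The cubic $G$ determines a configuration of $16$ points in $\A^7$. The quadrics through these points parametrise a cone $\Sigma_G\subset I_2^*$, and in Section~\ref{sec-cubic} we show that at least $631$ independent cubic forms vanish on $\Sigma_G$.

Since $631>609$, it remains to prove that $Q$ maps every closed point of $\X_G$ to $\Sigma_G$. For smoothable algebras we do this in Section~\ref{sec-curves}, by a residue computation on a curve of genus $10$. In Section~\ref{sec-other} we show that $\X_G$ contains no other algebras.

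\section{Preliminaries}
The field $\kk$ is algebraically closed of characteristic zero. Points of schemes are closed points.

\subsection{Apolarity}
The ring $\kk[x_1,\dots,x_n]$ acts on $\kk[[X_1,\dots,X_n]]$ by differentiation, denoted $\circ$. We write $X^{[i]}=X^i/i!$ and identify a power series $f$ with the functional $a\mapsto f(a):=(a\circ f)(0)$. A point $\gamma\in\A^n$ is a linear form in the $X_i$, and $\exp(\gamma)$ is the evaluation at $\gamma$.

The ideal $\Ann(f)$ is the kernel of the bilinear form $(a,b)\mapsto f(ab)$. The quotient by it is the \emph{apolar algebra} $\Apolar(f)$. Its dimension $\ell(f)$ is both the rank of this form and the dimension of the space of all partial derivatives of $f$. A cubic form is \emph{concise} if no non-zero linear form annihilates it.

An \emph{orientation} of a finite algebra $B$ is a functional $\eps$ such that the form $\eps(ab)$ is nondegenerate. It exists exactly when $B$ is Gorenstein. Given generators of $B$, an orientation pulls back to a series $f$ with $B=\Apolar(f)$.

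The next two lemmas are instances of the ray families of \cite{CJN} and of other standard degenerations.

\begin{lem}\label{lem-ray}
Let $f=g+Y^{[j]}$ be a polynomial, where $Y$ is one of the variables, and put $g_t=g-\sum_{i<j}t^{i-j}Y^{[i]}$. If $\ell(g_t)<\ell(f)$ for all $t\neq 0$, then $\Apolar(f)$ is a flat limit of the algebras $\Apolar(g_t)\times\kk$.
\end{lem}
\begin{proof}
Let $f_t=g+\sum_{i\geq j}t^{i-j}Y^{[i]}$. Then $f_0=f$, while $f_t=g_t+t^{-j}\exp(tY)$ has apolar algebra $\Apolar(g_t)\times \kk$ for $t\neq 0$. The rank $\ell(f_t)$ is lower semicontinuous and at most $\ell(f_0)$. So it is constant near $t=0$, and there the apolar algebras form a flat family.
\end{proof}

\begin{lem}\label{lem-moves}
Let $g$ be a non-constant polynomial not involving $Y,Y'$. Then
\begin{enumerate}
\item $\Apolar(g+Y^{[2]})$ is a flat limit of algebras isomorphic to $\Apolar(g)\times\kk$;
\item $\Apolar(g+Y^{[3]})$ is a flat limit of algebras isomorphic to $\Apolar(g+Y^{[2]})\times\kk$;
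\item $\Apolar(g+Y^{[2]}+Y'^{[2]})$ is a flat limit of algebras isomorphic to $\Apolar(g+Y^{[3]})$.
\end{enumerate}
\end{lem}
\begin{proof}
Let $h(Y)$ have degree $j\geq 1$. Its lower order terms do not affect the space of partials of $g+h$, which has dimension $\ell(g)+j-1$. For $j=1$ the apolar algebra is $\Apolar(g)$. So (1) and (2) follow from Lemma~\ref{lem-ray}.

For (3), change coordinates to replace the two squares by $YY'$. We have $\ell(g+YY'+tY^{[3]})=\ell(g)+2$ for all $t$. For $t\neq 0$ the relation $y^2=ty'$ identifies the apolar algebra with $\Apolar(g+tY^{[3]})$.
\end{proof}

\subsection{Moduli of finite algebras}\label{sec-stack}
Let $\Alg_d$ be the stack of algebras of degree $d$, that is, the quotient by $\GL_d$ of the scheme of multiplication tables \cite{Po}. The scheme $\Hilb_d(\A^n)$ is open in a vector bundle over $\Alg_d$. Hence $B$ is a non-reduced point of $\Alg_d$ if and only if one, or equivalently every, embedding of $\operatorname{Spec}B$ into an affine space is a non-reduced point of the Hilbert scheme.

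The product map $\Alg_{d}\times\Alg_{d'}\to\Alg_{d+d'}$ is \'etale. So if $B$ is a non-reduced point, then so is $B\times B'$. An irreducible component of $\Alg_d$ is \emph{elementary} if its members are local. A general member of any component is a product of general members of elementary components, and the dimensions of these components add up. We use the following known results.

\begin{thm}\label{thm-known}
A local Gorenstein algebra is smoothable if it has degree at most $13$ \cite{CJN}, or embedding dimension at most $3$ \cite{KMR,CJN}, or Hilbert function $(1,7,7,1)$ \cite{BCR}.
\end{thm}

\begin{thm}[\cite{ER}]\label{thm-ER}
The local Gorenstein algebras with Hilbert function $(1,e,r,1)$ are the algebras $\Apolar(G+Y_1^{[2]}+\dots+Y_{e-r}^{[2]})$, where $G$ is a concise cubic form in $r$ other variables.
\end{thm}

\begin{thm}[{\cite[Lemma 6.21]{IK}}]\label{thm-76}
For a general cubic form $G$ in six variables, the tangent space to $\Hilb_{14}(\A^6)$ at $\Apolar(G)$ has dimension $76$.
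\end{thm}

\subsection{The symmetric decomposition}\label{sec-sym}
Let $(B,\m)$ be a local Gorenstein algebra with Hilbert function $H$ and socle degree $s\geq 2$. Put $\m^i=B$ for $i\leq 0$. For $j\geq 2$ consider the following quotient of the associated graded algebra:
\[ R^j=\bigoplus_{i\geq 0}\m^i\big/\bigl(\m^{i+1}+\m^i\cap(0:\m^{j-i})\bigr). \]
Let $H^j$ be its Hilbert function and let $n_j=H^j(1)$. Then $H^2=H$ and $H^{s+1}=0$. Also $H^j(i)=H(i)$ whenever $j\leq s$ and $i\geq j-1$.

\begin{thm}[Iarrobino \cite{Ia}]
The function $H^j-H^{j+1}$ is non-negative and invariant under $i\mapsto j-i$. The algebra $R^s$ is graded Gorenstein of socle degree $s$.
\end{thm}
In particular,
\begin{equation}\label{eq-sym}
H(j-1)=H^{j+1}(j-1)+n_j-n_{j+1}\qquad\text{for } 2\leq j\leq s.
\end{equation}

\section{A general cubic in seven variables}\label{sec-cubic}

In this section we study the square of the apolar ideal of a general cubic, define the cone $\Sigma_G$, and count its cubic equations.

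\begin{setting}\label{setting}
Let $V=\langle x_1,\dots,x_7\rangle$ and $S=\Sym V$. Let $U\subset S_3^*$ be the open set of concise cubic forms, so $\dim U=84$. For $G\in U$ we write $I=\Ann(G)$, so $\dim I_2=21$. We denote by $K$ the kernel of the multiplication $\Sym^2I_2\to S_4$.
\end{setting}

By the Leibniz rule, $I^2$ annihilates the $7$-dimensional space of quartics $V^*G$.

\begin{lem}\label{lem-square}
For general $G\in U$ the following hold.
\begin{enumerate}
\item The ideal $I$ is generated by quadrics.
\item We have $\dim S_4/I_2^2\leq 8$, and hence $\dim K\leq 231-202=29$.
\item We have $I_2^2S_1=S_5$.
\end{enumerate}
\end{lem}
\begin{proof}
(1) For the moment allow $n=6$ or $n=7$ variables, indexed by $\mathbb Z/n$. The cubic $\sum X_i^{[2]}X_{i+1}$ is concise. Its apolar quadrics have a basis consisting of the $x_i^2-x_{i+1}x_{i+2}$ and the $x_ix_j$ with $j\neq i,i\pm1$. Let $W$ be the span of all of these except $x_0x_3$, and compute modulo $WS_1$.

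For $i\neq 0,3$ the monomial $x_0x_3x_i$ is divisible by a monomial of $W$. Also $x_0^2x_3\equiv x_1x_2x_3\equiv 0$ and $x_0x_3^2\equiv x_0x_4x_5\equiv 0$. So only monomials in two adjacent variables survive, and
\[ x_i^3\equiv x_ix_{i+1}x_{i+2}\equiv 0,\qquad x_ix_{i+1}^2\equiv x_ix_{i+2}x_{i+3}\equiv 0,\qquad x_i^2x_{i+1}\equiv x_{i+1}^2x_{i+2}. \]
Thus $WS_1$ has codimension one. By semicontinuity, a general cubic in six or seven variables has a hyperplane $W\subset I_2$ with $WS_1=I_3$. Moreover $I_3S_1=S_4$. Indeed, all first partials of a quartic annihilated by $I_3$ are proportional to $G$, and $G$ is not a cube.

(2) Write $V=V'\oplus\kk z$ and $S'=\Sym V'$. Let $G'$ be a general cubic in six variables, with apolar ideal $I'\subset S'$. The tangent space in Theorem~\ref{thm-76} is dual to $I'/I'^2$, so $\dim S'_4/(I_2')^2\leq 76-15-55=6$. Take $W\subset I_2'$ as in (1), and a quadratic form $q\in (S_2')^*$ whose restriction to $I_2'$ has kernel $W$. Put
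\[ G_t=G'+Z^{[3]}+tZq,\qquad I(t)=\Ann(G_t)_2 . \]
The spaces $I(t)$ form a vector bundle near $t=0$, and $I(0)=I_2'\oplus zV'$. Hence
\[ I(0)^2=(I_2')^2\oplus zI_3'\oplus z^2S_2' \]
has codimension at most $6+1+0+6+1=14$ in $S_4$.

The elements $f\in I_2'$ and $zv\in zV'$ extend to sections of the form
\[ f-tq(f)z^2+O(t^2),\qquad zv-t\theta_v+O(t^2), \]
where $\theta_v\in S_2'$ satisfies $\theta_v\circ G'=v\circ q$. Given a syzygy $\sum v_if_i=0$ with $v_i\in V'$ and $f_i\in I_2'$, multiply the corresponding sections, add, and divide by $t$. This shows that $\lim_{t\to0}I(t)^2$ contains an element of $z^3\sum q(f_i)v_i+S_4'$.

Since $V'I_2'=V'W$, every element of $V'$ occurs as $\sum q(f_i)v_i$. So the limit contains six elements independent modulo $I(0)^2$, and its codimension is at most $8$.

(3) Let $\Psi$ be a quintic annihilated by $I_2^2$. Its first partials lie in $(I_2^2)^\perp$, which contains $V^*G$ with codimension at most one. After a change of coordinates, $\partial_i\Psi=L_iG$ for $i\leq 6$, with $L_i$ linear. Hence $L_i\partial_jG-L_j\partial_iG$ is a scalar multiple of $3G=\sum X_k\partial_kG$ for $i,j\leq 6$. As $G$ is smooth, its partials form a regular sequence of quadrics and have no linear syzygy. So all $L_i$ vanish and $\Psi=cX_7^5$. By (1) the quadrics of $I_2$ have no common zero besides the origin, so $c=0$.
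\end{proof}

\begin{defi}
A \emph{lift} of $G\in U$ is a series $\eta=\sum_{i=1}^{16}\lambda_i\exp(\gamma_i)$, with $\lambda_i\in\kk$ and $\gamma_i\in \A^7$, whose term of lowest degree is $G$.
\end{defi}

Let $\eta$ be a lift and $\mathfrak a=\Ann(\eta)$. The top degree form of any element of $\mathfrak a$ annihilates $G$, so $\mathfrak a$ has colength at least $16$. On the other hand, $\mathfrak a$ contains the ideal of the points $\gamma_i$. Hence the points are distinct, $\mathfrak a$ is their ideal, and $I$ is the ideal of top degree forms of $\mathfrak a$.

In particular, every $f\in I_2$ extends uniquely to $\tilde f=f+f_1+f_0\in\mathfrak a$ with $f_i\in S_i$. We define $\Sigma_G\subset I_2^*$ as the closure of the set of functionals
\begin{equation}\label{eq-sigma}
f\mapsto c\,\tilde f(p),\qquad c\in\kk,\quad p\in\A^7.
\end{equation}

\begin{prop}\label{prop-631}
Suppose that $G$ satisfies the conclusions of Lemma~\ref{lem-square} and has a lift. Then $\Sigma_G$ does not depend on the lift. The elements of $\Sym^3I_2$ vanishing on $\Sigma_G$ form a space of dimension at least $631$.
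\end{prop}
\begin{proof}
Let $\Phi$ and $\Psi$ be the terms of $\eta$ of degree $4$ and $5$. The equation $\tilde f\circ\eta=0$ gives
\[ f\circ\Phi+f_1\circ G=0,\qquad f\circ\Psi+f_1\circ\Phi+f_0G=0. \]
By the first equation, $\Phi$ lies in $(I_2^2)^\perp$ and determines $f_1$. Applying $I_3$ to the second one and using $I_2I_3=S_5$, we see that $\Phi$ determines $\Psi$, and then $f_0$. If $\Phi=0$ we get $\tilde f=f$ for all $f$. This is impossible, because the origin is the only common zero of $I_2$.

Translating the points by $a\in V^*$ adds $aG$ to $\Phi$. Therefore $\Phi\notin V^*G$. Replacing $(\gamma_i,\lambda_i)$ by $(t\gamma_i,t^{-3}\lambda_i)$ multiplies $\Phi$ by $t$. Neither operation changes $\Sigma_G$. Since $\dim (I_2^2)^\perp/V^*G\leq 1$, they bring any two lifts to the same $\Phi$. This proves the first claim.

Next, $I_2^3S_1=I_2S_5=S_7$, so every form of degree at least $7$ is the top degree form of an element of $\mathfrak a^3$. Thus $S_{\leq 6}$ surjects onto $S/\mathfrak a^3$, which has dimension $16\cdot 36=576$. It follows that
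\[ \dim(\mathfrak a^3\cap S_{\leq 6})=1716-576=1140. \]
The substitution $f\mapsto\tilde f$ maps $\Sym^3I_2$ to $\mathfrak a^3\cap S_{\leq 6}$, and the elements of its kernel vanish on $\Sigma_G$. This kernel has dimension at least $1771-1140=631$.
\end{proof}

One more property of $G$ will be needed in Section~\ref{sec-other}.

\begin{lem}\label{lem-polar}
For general $G\in U$ there are no subspaces $V_1,V_2\subset V$ of dimensions $(1,4)$ or $(2,2)$ such that $G$ vanishes on $V_1V_2V\subset S_3$.
\end{lem}
\begin{proof}
Pairs of dimensions $(1,4)$ form a variety of dimension $18$, and for each of them $\dim V_1V_2V=22$. Pairs of dimensions $(2,2)$ with $\dim V_1\cap V_2=0,1,2$ form varieties of dimension $20,16,10$. Counting monomials gives $\dim V_1V_2V=24,24,19$, respectively. In each case there are more linear conditions on $G$ than parameters.
\end{proof}

\section{Framed deformations}\label{sec-framed}

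In this section we construct a smooth chart of $\Alg_{17}$ which is fibred in cones over $U$, and we compute the equations of low weight of these cones. The use of an orientation with $\eps(1)=0$ to degenerate a Gorenstein algebra appears in \cite{HJNY}. Here we choose a maximal isotropic subspace in addition.

Give $S[y]$ the grading in which the $x_i$ have weight $2$ and $y$ has weight $3$. For $G\in U$ put $\eps_G=G+Y^{[2]}$. This functional is homogeneous of weight $6$. The ideal $J=\Ann(\eps_G)$ vanishes in weights at most $3$, and
\[ J_4=I_2,\qquad J_5=yV. \]
Choose a basis $e_1,\dots,e_{17}$ of a complement of $J$, consisting of $1$, the $x_i$, $y$, seven elements of $S_2$ and one element of $S_3$.

\begin{defi}
A \emph{framed algebra} is an algebra $B$ of degree $17$ with an orientation $\eps$ and elements $x_1,\dots,x_7,y$ such that
\begin{equation}\label{eq-frame}
\eps(1)=\eps(x_i)=\eps(y)=\eps(x_ix_j)=\eps(x_iy)=0,\qquad \eps(y^2)=1,
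\end{equation}
and the cubic form $G=\eps|_{S_3}$ is concise. We denote the moduli space of framed algebras by $\X$, and the scheme-theoretic fibre of $\X\to U$ over $G$ by $\X_G$.
\end{defi}

We regard $\eps$ also as a functional on $S[y]$. The conditions say that it agrees with $\eps_G$ in weights at most $6$. For any such functional, the matrix $M=(\eps(e_ae_b))$ is block anti-triangular and has the same determinant as the matrix of $\eps_G$. So it is invertible, and the $e_a$ form a basis of $B$.

Thus a framed algebra is determined by its functional on $S[y]$, and $\X$ is a locally closed subscheme of a vector bundle over $\Hilb_{17}(\A^8)$. The map $G\mapsto \eps_G$ is a section of $\X\to U$.

\begin{lem}\label{lem-smooth}
The forgetful morphism $\X\to\Alg_{17}$ is smooth of relative dimension $108$.
\end{lem}
\begin{proof}
Orientations with $\eps(1)=0$ form an open subset of a vector bundle of rank $16$. The eight elements vary in a vector bundle of rank $136$, subject to the other $8+36$ equations in \eqref{eq-frame} and to an open condition. The differentials of these equations along the fibres are independent, because $1,x_1,\dots,x_7,y$ are linearly independent and the form $\eps(ab)$ is nondegenerate. Finally, $16+136-44=108$.
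\end{proof}

To write down the equations of $\X_G$, consider the polynomial ring $T$ with a variable $\eps(m)$ of weight $w-6$ for each monomial $m\in S[y]$ of weight $w\geq 7$. Put $\eps(m)=\eps_G(m)$ for the remaining monomials, and extend linearly. Then $M$ is invertible over $T$. For $f,g\in J$ define
\begin{equation}\label{eq-E}
E(f,g)=\eps(fg)-\sum_{a,b}\eps(fe_a)\,(M^{-1})_{ab}\,\eps(e_bg)\in T.
\end{equation}
If $f,g$ have weights $w,w'$, then $E(f,g)$ is homogeneous of weight $w+w'-6$.

\begin{lem}\label{lem-pres}
The scheme $\X_G$ is the spectrum of $T/(E(f,g):f,g\in J)$. In particular, it is a positively graded cone with vertex $\eps_G$.
\end{lem}
\begin{proof}
A homomorphism $T\to R$ is an $R$-linear functional $\eps$ on $R\otimes S[y]$ which agrees with $\eps_G$ in weights at most $6$. Since $M$ is invertible, $R\otimes S[y]$ is the direct sum of the span of the $e_a$ and its orthogonal complement for the form $\eps(ab)$. Projection identifies this complement with $R\otimes J$, and the form on it is $E$.

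If $E=0$, then the complement is the kernel of the form. It is therefore an ideal, and the quotient is a framed algebra over $R$. Conversely, if $\eps$ comes from a framed algebra, then the $e_a$ form its basis, so the complement maps to zero and $E=0$.
\end{proof}

\begin{defi}
Let $Q\colon\X_G\to I_2^*$ be the morphism given by $Q(f)=\eps(yf)$ for $f\in I_2$.
\end{defi}

\begin{prop}\label{prop-609}
The kernel of $Q^*\colon\Sym^3I_2\to\OO(\X_G)$ is contained in $I_2\cdot K$. For general $G$ it has dimension at most $21\cdot 29=609$.
\end{prop}
\begin{proof}
The variables of weight $1$ in $T$ span $\eps(yS_2)$. Those of weight $2$ span $\eps(S_4)\oplus\eps(y^2V)$. In \eqref{eq-E} the outer factors of each summand vanish unless they have positive weight, because $f,g\in J$. So there are no equations of weight less than $2$, and those of weight $2$ are
\[ E(f,g)=\eps(fg)-Q(f)Q(g),\qquad f,g\in I_2. \]
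The equations of weight $3$ are the $E(f,yv)$ with $f\in I_2$ and $v\in V$. Here the three factors of a summand have weights $(1,0,2)$, $(2,0,1)$ or $(1,1,1)$. In the first case $e_a=e_b=y$, and in the second case $e_a\in S_2$. Therefore
\[ E(f,yv)=-Q(f)\,\eps(y^2v)+\bigl(\text{terms not involving }\eps(y^2V)\bigr). \]

Extend a basis of $\eps(yI_2)$ to a basis $q_1,\dots,q_{28}$ of $\eps(yS_2)$. If $C\in\Sym^3I_2$ pulls back to zero, then in $T$ we have
\[ C(Q)=E(\rho)+\sum_i q_iE(\omega_i),\qquad \rho\in I_2\otimes yV,\quad \omega_i\in\Sym^2I_2. \]
Comparing the terms which involve $\eps(y^2V)$ gives $\rho=0$. Comparing those which involve $\eps(S_4)$ then gives $\omega_i\in K$ for all $i$. So $C(Q)=-\sum q_i\,\omega_i(Q)$. Setting the seven additional variables $q_i$ to zero yields $C\in I_2\cdot K$. The bound follows from Lemma~\ref{lem-square}.
\end{proof}

The algebra $\Apolar(\eps_G)$ is smoothable by Lemma~\ref{lem-moves}(1) and Theorem~\ref{thm-known}. This gives a lower bound for the dimension of any other component through it.

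\begin{lem}\label{lem-100}
Let $Z$ be an irreducible component of $\X$ which dominates $U$ and whose general member is not smoothable. Then the corresponding component of $\Alg_{17}$ has dimension at least $-8$.
\end{lem}
\begin{proof}
The substitutions
\[ x_i\mapsto t^2x_i+a_i,\qquad y\mapsto t^3y+b_0+\textstyle\sum b_ix_i,\qquad \eps\mapsto t^{-6}\eps \]
form a connected group of dimension $16$, which acts on $\X$ over $U$.

Its unipotent radical $\{t=1\}$ acts freely. Indeed, suppose that an element of the radical fixes a framed algebra. It preserves the support, which is a finite set, so $a_i=0$. It changes $\eps(ym)$ by $G(m\sum b_ix_i)$ for $m\in S_2$, so $b_i=0$ for $i\geq 1$. Looking at the support again gives $b_0=0$.

Hence an infinite stabiliser contains a conjugate of the torus $\{a_i=b_i=0\}$. The only fixed point of this torus on $\X_G$ is $\eps_G$, which is smoothable. So a general orbit in $Z$ has dimension $16$, and $\dim Z\geq 84+16=100$. Now apply Lemma~\ref{lem-smooth}.
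\end{proof}

\section{Canonical curves of genus ten}\label{sec-curves}

The purpose of this section is to prove that $Q$ maps the smoothable algebras to $\Sigma_G$.

Let $\mathcal N$ be the variety of $9\times 18$ matrices $N$ of rank $9$, without zero columns, such that $NN^T=0$. It is open in the frame bundle over the variety of maximal isotropic subspaces of $\kk^{18}$. So it has two components of dimension $81+36=117$, which are exchanged by changing the sign of a column.

The image $\mathcal S\subset(\PP^8)^{18}$ of $\mathcal N$ is the set of \emph{self-associated} tuples, see \cite{EP}. It is the image of either component, so it is irreducible. Its dimension is at most $116$, since proportional matrices have the same image. By the residue theorem, every transversal hyperplane section of a canonical curve of genus $10$ lies in $\mathcal S$.

The following converse is proved in the recent preprint \cite{SA}. We include a short argument for completeness. The analogous statement in genus $9$ is false \cite{Pe}.

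\begin{lem}\label{lem-g10}
A general element of $\mathcal S$ is a transversal hyperplane section of a smooth non-trigonal canonical curve of genus $10$.
\end{lem}
\begin{proof}
The Hilbert scheme of smooth canonical curves in $\PP^9$ is smooth of dimension $27+99=126$. Consider the map which intersects a curve $C$ with a fixed transversal hyperplane. The kernel of its differential is $H^0(N_{C}(-1))$. By \cite{Wa}, the dimension of this space is $10$ plus the corank of the Gaussian map $\bigwedge^2H^0(K_C)\to H^0(3K_C)$. This map is surjective for a general curve of genus $10$ by \cite{CHM}. So the sections of general curves form a family of dimension $116$.
\end{proof}

\begin{prop}\label{prop-sm}
A general $G\in U$ has a lift, and $Q$ maps every smoothable point of $\X_G$ to $\Sigma_G$.
\end{prop}
\begin{proof}
Let $\X^{sm}\subset\X$ be the closed set of smoothable algebras. By Lemma~\ref{lem-smooth}, the algebras isomorphic to $\kk^{17}$ are dense in it. Let $\X^\circ\subset\X^{sm}$ be the constructible set of points at which $G$ has a lift and the value of $Q$ has the form \eqref{eq-sigma}.

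It suffices to show that $\X^\circ$ is dense in $\X^{sm}$. Indeed, then $\X^\circ\cap\X_G$ is dense in $\X^{sm}\cap\X_G$ for general $G$. The latter set contains $\eps_G$, so $G$ has a lift. The claim follows since $\Sigma_G$ is closed and independent of the lift.

\emph{Step 1: choosing a curve.}
Consider a framed algebra $\kk^{17}$, with $\eps=\sum\lambda_i\exp(p_i)$ and $p_i\in\A^8$. Form the matrix with columns
\[ \sqrt{\lambda_i}\,\bigl(1,x_1(p_i),\dots,x_7(p_i),y(p_i)\bigr)^T\quad (1\leq i\leq 17),\qquad (0,\dots,0,\sqrt{-1})^T. \]
The equations \eqref{eq-frame} say precisely that $NN^T=0$. Let $\mathcal N_0\subset\mathcal N$ consist of the matrices with this last column. Then an open subset of $\mathcal N_0$ surjects onto the locus of framed algebras isomorphic to $\kk^{17}$.

The multiplication $\GL_9\times\mathcal N_0\to\mathcal N$ is smooth and surjective. So a dense open $\GL_9$-invariant subset of $\mathcal N$ meets $\mathcal N_0$ in a dense subset. By Lemma~\ref{lem-g10} we may therefore assume that the columns form a hyperplane section
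\[ \operatorname{div}(u_0)=D+P,\qquad u_0\in H^0(K_C), \]
of a non-trigonal canonical curve $C$ of genus $10$. Here $D=p_1+\dots+p_{17}$, and $P$ is given by the last column.

Lift the nine coordinates of $\PP^8$ to differentials $u_1,v_1,\dots,v_7,\omega$. The first eight vanish at $P$, and $u_1$ has no zero on $D$. The rational functions $x_i=v_i/u_1$ and $y=\omega/u_1$ extend the given functions on $D$.

Exactly one differential $u_*\in u_1+\kk u_0$ vanishes at least twice at $P$. The stabiliser of the last column in $\GL_9$ is connected and acts on $\mathcal N_0$. Moving the matrix by a general element of it makes $u_*$ a general element of $H^0(K_C-2P)$. This linear system is base point free, since $C$ is neither hyperelliptic nor trigonal. So for a dense set of framed algebras we have
\[ \operatorname{div}(u_*)=2P+\Gamma, \]
where $\Gamma$ consists of $16$ distinct points different from $P$. It is disjoint from $D$, because $u_*=u_1$ on $D$.

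\emph{Step 2: residues.}
By Max Noether's theorem, the $18$ points $D+P$ impose exactly $17$ conditions on quadrics. One linear relation between these conditions is $NN^T=0$. Another is given by the residue theorem for the differentials $ww'/u_0$ with $w,w'\in H^0(K_C)$. The two must be proportional, so after rescaling $u_0$ we have
\[ \eps(a)=\sum_{p\in D}\Res_p\frac{a\,u_1^2}{u_0}\qquad\text{for } a\in S[y]. \]
Adding a multiple of $u_0$ to $u_1$ changes nothing on $D$, so we may assume that $u_1=u_*+u_0$. Then $u_1$ has a simple zero at $P$ and no zero on $\Gamma$. Thus the $x_i$ are regular at $P$, the function $y$ has a simple pole there, and all of them are regular on $\Gamma$.

For $a\in S[y]$ consider the rational differential
\[ \alpha(a)=\frac{a\,u_1^3}{u_0u_*}. \]
Suppose that $a$ has ordinary degree at most $3$, so that $au_1^3\in H^0(3K_C)$. Then $\alpha(a)$ has at most simple poles on $D+\Gamma$, a pole of order at most $\deg_ya$ at $P$, and no other poles. Since $u_1=u_*$ on $D$, the residue theorem gives
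\begin{equation}\label{eq-res}
\eps(a)=-\sum_{p\in\Gamma}\Res_p\alpha(a)-\Res_P\alpha(a).
\end{equation}

Define $\eta(a)=-\sum_{p\in\Gamma}\Res_p\alpha(a)$ for all $a\in S$. This is a linear combination of the evaluations at the $16$ points $x(\Gamma)\subset\A^7$. By \eqref{eq-res} it agrees with $\eps$ on $S_{\leq 3}$, so it is a lift of $G$.

For $f\in I_2$ the corresponding quadric $\tilde f$ vanishes on $\Gamma$. Using \eqref{eq-frame}, and \eqref{eq-res} with $a=y\tilde f$, we obtain
\[ Q(f)=\eps(y\tilde f)=-\tilde f(x(P))\cdot\Res_P\alpha(y). \]
This has the form \eqref{eq-sigma}, as required.
\end{proof}

\section{Non-smoothable components}\label{sec-other}

In this section we prove that for general $G$ all points of $\X_G$ are smoothable. By Lemma~\ref{lem-100}, only components of dimension at least $-8$ matter. Proposition~\ref{prop-count} restricts their Hilbert functions, and Lemma~\ref{lem-polar} excludes the remaining ones. Counting parameters by means of the symmetric decomposition goes back to \cite{Ia}, see also \cite{BJMR}.

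We use the notation of Subsection~\ref{sec-sym}. Write $R^j=\kk[x_1,\dots,x_{n_j}]/J^{(j)}$ and put
\[ \phi_j=\dim\bigl(\kk[x_1,\dots,x_{n_j}]/(J^{(j)})^2\bigr)_j,\qquad \delta_j=\phi_j-n_jH(j-1). \]

\begin{lem}\label{lem-dim}
Let $\ZZ$ be an elementary component of $\Alg_\ell$ whose general member $B$ is Gorenstein of socle degree $s\geq 2$. Then $\dim\ZZ\leq 1-\ell+\sum_{j=2}^s\delta_j$.
\end{lem}
\begin{proof}
Replace $\ZZ$ by a dense open part of its reduction on which the $H^j$ are constant. Let $e=H(1)$ and $a_i=\max\{j:n_j\geq i\}$ for $1\leq i\leq e$. The image of $(0:\m^{j-1})$ in $\m/\m^2$ has codimension $n_j$ for $2\leq j\leq s+1$. So $\m$ has generators $x_1,\dots,x_e$ with $x_i\in(0:\m^{a_i})$.

Since $\dim(0:\m^a)=H(0)+\dots+H(a-1)$, the variety of algebras in $\ZZ$ equipped with such generators and an orientation has dimension
\[ \dim\ZZ+\ell+e+\sum_{j=2}^sn_jH(j-1). \]
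This variety injects into the space of polynomials $f$ of degree at most $s$ in $X_1,\dots,X_e$. For $j\geq 2$ the degree $j$ part of $f$ involves only $X_1,\dots,X_{n_j}$.

Let $f$ be a general point of the image, and let $\dot f$ be a tangent vector at $f$ which is a polynomial of degree $j\geq 2$. Put $\mathfrak n=(x_1,\dots,x_e)\subset\kk[x_1,\dots,x_e]$. For $0<i<j$ the pairing $f(ab)$ on $\mathfrak n^i\times\mathfrak n^{j-i}$ has constant rank near $f$. So $\dot f(ab)=0$ whenever $a$ lies in its left kernel and $b$ in its right kernel.

By the definition of $R^j$, each element of $J^{(j)}_i$ is the degree $i$ part of an element of the left kernel. The same holds for $J^{(j)}_{j-i}$ and the right kernel. Hence the top degree form of $\dot f$ vanishes on $(J^{(j)})^2$, so it lies in a space of dimension $\phi_j$. Filtering by degree, the tangent space has dimension at most $1+e+\sum_{j\geq 2}\phi_j$, and the claim follows.
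\end{proof}

\begin{lem}\label{lem-prod}
Let $W,W'$ be non-zero spaces of forms, of dimensions $w,w'$. Then $\dim WW'\geq w+w'-1$. If $W$ consists of quadrics and $w>\binom t2$, then $\dim W^2\geq tw-\binom t2$.
\end{lem}
\begin{proof}
The first bound follows by considering leading monomials. For the second, degenerate $W$ to a Borel-fixed space, which does not increase $\dim W^2$. As $w>\binom t2$, this monomial space is not contained in $\kk[x_1,\dots,x_{t-1}]$, so it contains $x_1^2,x_1x_2,\dots,x_1x_t$. Its set of exponents $A$ thus has affine dimension at least $t-1$. Freiman's lemma \cite[Lemma 5.13]{TV} gives $|A+A|\geq t|A|-\binom t2$.
\end{proof}

\begin{prop}\label{prop-count}
Let $2\leq\ell\leq 17$ and let $\ZZ$ be an elementary component of $\Alg_\ell$ with $\dim\ZZ\geq-8$. Suppose that its general member $B$ is Gorenstein, with Hilbert function $H$. Then $4\leq H(1)\leq 6$, and either $H(2)\geq 6$ or $H(1)=H(2)=5$.
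\end{prop}
\begin{proof}
Put $e=H(1)$. The algebra $B$ is not a limit of non-local algebras. So $\ell\geq 14$ and $e\geq 4$ by Theorem~\ref{thm-known}.

\emph{Step 1: $n_3=e$.}
Otherwise the ideal $\mathfrak b=(0:\m^2)$ is not contained in its annihilator $\m^2$. Then $\mathfrak b^2\neq 0$, so there is $y\in\mathfrak b$ with $y^2\neq 0$. The element $y$ is a minimal generator, and $y\m$ is the socle. Subtracting multiples of $y$, we choose the other generators to annihilate $y$. Then $B\cong\Apolar(g+Y^{[2]})$ with $g$ not involving $Y$, contradicting Lemma~\ref{lem-moves}(1).

\emph{Step 2: $H(j-1)\geq n_j$ for $4\leq j\leq s$.}
For $j=s$ this follows from \eqref{eq-sym}. Let $4\leq j<s$. If $H^{j+1}(j-1)<H^{j+1}(j)$, then Macaulay's growth bound forces $H^{j+1}(i)\geq i+1$ for all $i\leq j$. This gives $\ell\geq 1+4+3+4+5+1=18$, a contradiction. So $H^{j+1}(j-1)\geq H^{j+1}(j)=H(j)$, and the claim follows from \eqref{eq-sym} by descending induction.

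Put $\nu=n_4$, $h=H^4(2)$ and $N=\sum_{j\geq 5}n_j$. By \eqref{eq-sym} and Steps 1 and 2,
\begin{equation}\label{eq-length}
H(2)=h+e-\nu,\qquad 17\geq\ell\geq 2+2e+h+N.
\end{equation}
Since $H^4(3)\geq\nu$, Macaulay's bound for $H^4$ gives
\begin{equation}\label{eq-mac}
h\geq\nu\ \text{ if }\nu\leq 3,\qquad h\geq\min(\nu-1,5)\ \text{ if }\nu\geq 4.
\end{equation}

\emph{Step 3: the cases $e\geq 6$.}
If $e\geq 7$, then \eqref{eq-length} and \eqref{eq-mac} leave only $H=(1,7,7,1)$ and $H=(1,7,7,1,1)$. The first is excluded by Theorem~\ref{thm-known}. In the second case $B=\Apolar(g+Y^{[4]})$, where $g$ has degree at most $3$ and there are seven variables in total. Every polynomial of degree at most $3$ in seven variables has an apolar algebra of degree at most $16$. So Lemma~\ref{lem-ray} excludes this case.

Suppose that $e=6$ and $H(2)\leq 5$. Then $h<\nu$ and $h+N\leq 3$, so $(\nu,h)=(4,3)$ and $s=4$. Thus $R^4$ is the apolar algebra of a quartic form, with Hilbert function $(1,4,3,4,1)$. Multiplication by any linear form has a kernel in degree one, so the Hessian of the quartic vanishes identically. By the Gordan--Noether theorem \cite{GN}, a form in four variables with vanishing Hessian is a cone. This contradicts $\nu=4$.

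\emph{Step 4: the remaining cases.}
We must exclude $e=4$ with $H(2)\leq 5$, and $e=5$ with $H(2)\leq 4$. By Lemma~\ref{lem-dim}, it suffices to show in these cases that
\begin{equation}\label{eq-goal}
\textstyle\sum_{j\geq 2}\delta_j\leq\ell-10.
\end{equation}
As $\ell\geq 14$, an upper bound of $4$ is always sufficient. We have
\[ \delta_2+\delta_3\leq\tbinom{e+1}2-e^2+\tbinom{e+2}3-eH(2),\qquad \delta_4\leq\phi_4-\nu^2. \]
For $\nu\geq 3$ we bound $\phi_4$ by applying Lemma~\ref{lem-prod} to $J^{(4)}_2$, which has dimension $\binom{\nu+1}2-h$. The table lists all cases allowed by \eqref{eq-length} and \eqref{eq-mac}. Its last four columns are upper bounds.
\[
\begin{array}{ccc|cccc}
e&(\nu,h)&H(2)&\delta_2+\delta_3&\phi_4&\delta_2+\delta_3+\delta_4&N\\ \hline
4&\nu\leq 2&4\text{ or }5&-2&\binom{\nu+3}{4}&-1&7-\nu\\
4&(3,3)&4&-2&10&-1&4\\
4&(3,4)&5&-6&12&-3&3\\
4&(4,3)&3&2&13&-1&4\\
4&(4,4)&4&-2&20&2&3\\
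4&(4,5)&5&-6&23&1&2\\
5&(4,3)&4&5&13&2&2\\
5&(5,4)&4&5&25&5&1
\end{array}
\]
It remains to bound $\theta=\sum_{j\geq 5}\delta_j$. By Step 2 we have $\delta_j\leq 0$ if $n_j\leq 1$, and $\delta_j\leq j-3$ if $n_j=2$.

Suppose that $n_5\leq 2$. The last column shows that $n_7\leq 1$, so $\theta\leq 2+3=5$. This settles the first four rows. If $N\leq 3$, then $n_6\leq 1$ and $\theta\leq 2$, which settles the next three rows. In the last row $\theta\leq 0$, and $\ell\geq 16$ by \eqref{eq-length}. So \eqref{eq-goal} holds there too.

Suppose that $n_5=3$. Then we are in one of the rows two to five, and $n_6\leq 1$. From $17\geq 1+4+H(2)+H(3)+3+1$ we get $H(2)+H(3)\leq 8$. So the spaces of ternary forms $J^{(5)}_2$ and $J^{(5)}_3$ are non-zero, and their dimensions add up to at least $8$. Lemma~\ref{lem-prod} gives $\phi_5\leq 21-7=14$, hence $\theta\leq 14-9=5$. This settles rows two to four. In row five the sum is at most $7$, and $\ell=17$ by \eqref{eq-length}.

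Finally, suppose that $n_5\geq 4$. Then we are in row four, with $n_5=4$ and $s=5$. By \eqref{eq-sym} and Step 2 we have $H^5(3)=H(3)\geq 4$, whereas $H^5(2)\leq h=3$. This contradicts the symmetry of $H^5$.
\end{proof}

\begin{prop}\label{prop-only}
For general $G\in U$, every point of $\X_G$ is smoothable, and so is the general member of every component of $\X$ which meets $\X_G$.
\end{prop}
\begin{proof}
It suffices to show that there is no component $Z$ as in Lemma~\ref{lem-100}. Suppose that there is one. By Theorem~\ref{thm-known}, every local factor other than $\kk$ of its general member has degree at least $14$. So this member is $B\times\kk^{17-\ell}$, where $(B,\m)$ satisfies the assumptions of Proposition~\ref{prop-count}. Its cubic $G$ is general, since $Z$ dominates $U$.

Translating the $x_i$ does not change $G$, so we may assume that $V$ lies in the $16$-dimensional space $\m\times\kk^{17-\ell}$. Put
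\[ V_1=V\cap(\m^2\times\kk^{17-\ell}),\qquad V_2=V\cap\bigl((0:\m^3)\times 0\bigr). \]
The product $V_1V_2V$ is zero in the algebra, so $G$ vanishes on it. Let $e=H(1)$. The ideal $(0:\m^3)\subset\m$ has dimension $1+e+H(2)$, whence
\[ \dim V_1\geq 7-e,\qquad \dim V_2\geq e+H(2)-8. \]
By Proposition~\ref{prop-count}, these dimensions are at least $(3,2)$, $(2,2)$ or $(1,4)$, according as $e=4$, $5$ or $6$. This contradicts Lemma~\ref{lem-polar}.
\end{proof}

\section{Non-reduced points of the Gorenstein locus}

We now compare the two counts of cubic equations and return to the Hilbert scheme.

\begin{thm}\label{thm-1871}
Every local Gorenstein algebra with Hilbert function $(1,8,7,1)$ gives a non-reduced point of $\Hilb_{17}(\A^8)$. These algebras are smoothable, and a general one lies on no irreducible component other than the smoothable one.
\end{thm}
\begin{proof}
By Theorem~\ref{thm-ER}, the algebras in question are the $\Apolar(\eps_G)$ with $G\in U$. We saw in Section~\ref{sec-framed} that they are smoothable. The claim about components follows from Proposition~\ref{prop-only} and Lemma~\ref{lem-smooth}.

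Let $G$ be general. By Propositions~\ref{prop-sm} and~\ref{prop-only}, the morphism $Q$ maps every point of $\X_G$ to $\Sigma_G$. So a cubic form vanishing on $\Sigma_G$ pulls back to a nilpotent function on $\X_G$. By Propositions~\ref{prop-631} and~\ref{prop-609}, these pullbacks span a space of dimension at least $631-609=22$. Thus $\X_G$ is non-reduced.

Let $\X'\subset\X$ be the open subscheme on which $\X$ is reduced. In characteristic zero the general fibre of $\X'\to U$ is reduced. Hence the closed set $\X\setminus\X'$ meets $\X_G$ for general $G$. This set is invariant under the torus from Lemma~\ref{lem-100}, which contracts $\X_G$ to $\eps_G$ by Lemma~\ref{lem-pres}. So it contains $\eps_G$ for general $G$, and therefore for all $G\in U$.

By Lemma~\ref{lem-smooth}, every $\Apolar(\eps_G)$ is a non-reduced point of $\Alg_{17}$, and hence of the Hilbert scheme.
\end{proof}

\begin{cor}\label{cor-main}
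The scheme $\HG{d}{n}$ is non-reduced for all $d\geq 17$ and $n\geq 8$.
\end{cor}
\begin{proof}
The spectrum of $\Apolar(\eps_G)\times\kk^{d-17}$ embeds into $\A^n$. It gives a non-reduced point by Theorem~\ref{thm-1871} and Subsection~\ref{sec-stack}.
\end{proof}

\begin{remark}
The scheme $\HG{17}{8}$ is of finite type over $\mathbb Z$, and geometric reducedness of fibres is a constructible condition. So Corollary~\ref{cor-main} also holds in all but finitely many positive characteristics.
\end{remark}

\begin{cor}\label{cor-more}
Let $G$ be a concise cubic form in $r$ variables, where $0\leq r\leq 7$, and let
\[ B=\Apolar\bigl(G+Z_1^{[3]}+\dots+Z_a^{[3]}+Y_1^{[2]}+\dots+Y_b^{[2]}\bigr). \]
If the degree $2+2r+2a+b$ of $B$ is at least $17$, then $B$ gives a non-reduced point of the Hilbert scheme. This applies to the Fermat cubic in $n\geq 8$ variables, and to every Gorenstein algebra with Hilbert function $(1,e,r,1)$, where $1\leq r\leq 7$ and $e+r\geq 15$.
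\end{cor}
\begin{proof}
The non-reduced locus is closed. So it suffices to pass from $B$ to an algebra of the form $\Apolar(\eps_{G'})\times\kk^c$ by the deformations of Lemma~\ref{lem-moves}.

As long as $r<7$, absorb a cube into $G$. If no cube is left, first replace two squares by a cube, using Lemma~\ref{lem-moves}(3). These steps preserve the degree, so when $r=7$ at least one cube or square remains. By parts (2) and (1) of the lemma, we then reduce to exactly one square. The last assertion uses Theorem~\ref{thm-ER}.
\end{proof}

\subsection{Cactus schemes and catalecticant minors}
Let $\Upsilon_r^{i,k-i}$ be the subscheme of the projective space of forms of degree $k$ in $n+1$ variables defined by the $(r+1)$-minors of the $(i,k-i)$-th catalecticant matrix.

\begin{thmi}[{\cite[Theorems 1.1 and 1.2]{BK}}]
Let $k\geq 2r$ and $r\leq i\leq k-r$. Then the schemes
\[ \mathfrak K_r(\nu_k(\PP^n))\setminus\mathfrak K_{r-1}(\nu_k(\PP^n))\qquad\text{and}\qquad \Upsilon_r^{i,k-i}\setminus\Upsilon_{r-1}^{i,k-i} \]
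are equal, and they admit a smooth surjective morphism to $\Hilb_r^{Gor}(\PP^n)$.
\end{thmi}

\begin{cor}\label{cor-cactus}
Let $n\geq 8$, $r\geq 17$, $k\geq 2r$ and $r\leq i\leq k-r$. Then the schemes $\mathfrak K_r(\nu_k(\PP^n))$ and $\Upsilon_r^{i,k-i}$ are non-reduced.
\end{cor}
\begin{proof}
Each has an open subscheme which is smooth and surjective over $\Hilb_r^{Gor}(\PP^n)$. The latter is non-reduced by Corollary~\ref{cor-main}.
\end{proof}

\end{document}
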